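\documentclass{amsart}
\usepackage{amssymb,amsmath,bm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\z}{\mathbb Z}
\newcommand{\n}{\mathbb N}
\newcommand{\nn}{\mathbb N_0}
\newcommand{\aaa}{{\bm a}}
\newcommand{\xx}{{\bm x}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\case}[1]{\par\smallskip\noindent{\bf (Case #1)}\ }
\newenvironment{newenum}{\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]}{\end{enumerate}}

\begin{document}
\title[Exceptional sets of sums of polygonal numbers]{Exceptional sets and critical integers for sums of polygonal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E12, 11E25, 11B13}
\keywords{Universal sums of polygonal numbers, criterion sets, Cauchy's lemma}

\begin{abstract}
We study the integers missed by a sum of $m$-gonal numbers, with non-negative inputs, that represents an initial segment of the positive integers. For large $m$, a sum representing every positive integer below $6(m-2)$ has no exception beyond a constant multiple of $m$, and the number $6$ is optimal. If only $1,\dots,m-1$ are assumed to be represented, the largest possible exception is asymptotic to $3m^2$. We also show that the analogue for order $m$ of the pentagonal theorem of $63$ must test all but boundedly many of the integers up to $40(m-2)$. For $m=5$, we prove a conjecture of Ju and Kim, and we sharpen their theorem by finding all exceptional sets of sums that represent $1,\dots,9$.
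\end{abstract}
\maketitle

\section{Introduction}

For $m\ge3$, the {\em $m$-gonal numbers} are the values of $P_m(x)=(m-2)\binom x2+x$ on $\nn=\n\cup\{0\}$. Fermat claimed, and Lagrange, Gauss and Cauchy proved, that $m$ of them suffice to express any non-negative integer. Given $\aaa=(a_1,\dots,a_k)\in\n^k$, put
$$P_{m,\aaa}(\xx)=\sum_{i=1}^k a_iP_m(x_i)\qquad(\xx\in\nn^k).$$
The values of this sum are said to be {\em represented}, and the other non-negative integers form its {\em exceptional set} $E(P_{m,\aaa})$. The sum is {\em universal} if this set is empty. Otherwise the least exception is its {\em truant}.

Call $t$ {\em critical} for $m$ if $E(P_{m,\aaa})=\{t\}$ for some $\aaa$. The critical integers form the smallest set on which universality can be tested (Lemma \ref{truant}). Let $\gamma_m$ be the largest of them. Bosma and Kane \cite{BK} showed that $\gamma_3=8$, and the $15$-Theorem \cite{B} gives $\gamma_4=15$. After work of Meng and Sun \cite{MS} and of Krachun and Sun \cite{KS}, Ju and Kim \cite{JK} proved the ``pentagonal theorem of $63$'': the critical integers for $m=5$ are $1,2,3,4,6,7,8,9$ and the elements of
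$$\mathcal C=\{11,13,14,17,18,19,23,28,31,33,34,39,42,63\}.$$
For large $m$, Park \cite{P} showed that the exceptions of a sum representing $1,\dots,m-1$ are $O(m^3)$, and that $m\le\gamma_m\ll m^3$. The corresponding problem with inputs in $\z$ is studied in \cite{KL,KP}.

Our first theorem gives sharp information on what a sum can miss after it has passed the first tests.

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following hold for all sufficiently large $m$.
\begin{newenum}
\item If $P_{m,\aaa}$ represents every positive integer less than $6(m-2)$, then it represents every integer greater than $Cm$.
\item The number $6$ is optimal. If $0<\varepsilon\le\frac12$ and $m\equiv2\Mod 9$ is large in terms of $\varepsilon$, then some $P_{m,\aaa}$ represents every positive integer up to $(6-\varepsilon)m$ and misses an integer greater than $\varepsilon m^2/8$.
\item If $P_{m,\aaa}$ represents $1,\dots,m-1$, then it represents every integer greater than $3m^2+Cm^{3/2}$. Some such sum misses an integer greater than $3m^2+5m^{3/2}$.
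\end{newenum}
\end{thm}

Universality itself needs many more tests. The next theorem determines the critical integers up to $40(m-2)$, apart from a number of them that does not grow with $m$.

\begin{thm}\label{crit}
Let $m$ be sufficiently large. Every positive integer $t\le m-1$ is critical for $m$, and so is every
$$t=A(m-2)+b\qquad\text{with}\quad 1\le A\le39,\quad 551\le b\le m-2.$$
In particular, $\gamma_m\ge40(m-2)$.
\end{thm}

For $m=5$ we obtain the following refinement of the pentagonal theorem of $63$. Its first assertion was conjectured in \cite[Remark 1.3]{JK}.

\begin{thm}\label{pent}
We have $E(P_{5,(1,2,4,5)})=\{13\}$. If $P_{5,\aaa}$ represents $1,2,3,4,6,7,8,9$, then either it is universal, or its exceptional set is $\{t\}$ with $t\in\mathcal C$, or it is one of
$$\{11,18\},\ \{14,18\},\ \{23,33\},\ \{31,63\},\ \{34,99\},\ \{11,18,81\}.$$
Each of these twenty sets occurs.
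\end{thm}

\begin{rmk}\mbox{}
\begin{newenum}
\item By Theorems \ref{main}(1) and \ref{crit}, the number of critical integers has exact order $m$. We do not determine $\gamma_m$ itself, and we have not computed $C$ or the least $m$ for which these theorems hold.
\item Theorem \ref{pent} uses the computations reported in \cite{JK}. The other proofs need no computer.
\end{newenum}
\end{rmk}

As in Cauchy's proof and in \cite{JK,P}, we solve a quadratic and a linear equation simultaneously in a few variables. The new ingredient for Theorem \ref{main} is a full list of the local obstructions to this system when the subset sums of the coefficients fill an interval. There are eleven, and the constants $3$ and $6$ come from this list. Theorem \ref{crit} rests on a construction of coefficients whose subset sums lie in prescribed residue classes near prescribed points.

Section \ref{prelim} contains the local analysis, and Section \ref{lemmas} collects the other lemmas. Theorems \ref{main}, \ref{crit} and \ref{pent} are proved in Sections \ref{secmain}, \ref{seccrit} and \ref{secpent}, respectively.

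\section{Preliminaries and general tools}\label{prelim}

Throughout, $M=m-2$, the entries of $\aaa$ are in non-decreasing order, and $S_j=a_1+\dots+a_j$. We call $S_k$ the {\em total} of $\aaa$, and $x_i$ the {\em input} of $a_i$. We say that $\aaa$ {\em attains} $(u,v)$ over a given ring, or over $\nn$, if the system
$$\phi(\xx):=\sum a_i\binom{x_i}2=u,\qquad \psi(\xx):=\sum a_ix_i=v$$
is solvable there. Note that $P_{m,\aaa}=M\phi+\psi$ and $Q(\xx):=\sum a_ix_i^2=2\phi+\psi$. Over $\nn$ we have
\begin{equation}\label{size}
2\phi+\psi\le\psi^2,\qquad \psi\le S_k+\phi,\qquad \phi\ge3\psi-6S_k .
\end{equation}
Let $B$ be the bilinear form with $B(\xx,\xx)=Q(\xx)$, and let $K=\{\bm z\in\z^k\mid\psi(\bm z)=0\}$. Then
\begin{equation}\label{move}
\phi(\xx+\bm z)-\phi(\xx)=B(\xx,\bm z)+\tfrac12Q(\bm z)\qquad(\bm z\in K).
\end{equation}
We write $\bm 1=(1,\dots,1)$ and $\bm e_i$ for the standard basis. Standard facts on lattices over $\z_p$ are taken from \cite{OM}. We need Tartakowsky's theorem for cosets.

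\begin{thm}[{\cite[Theorem 4.9(1)]{CO}}]\label{tart}
Let $L$ be a positive definite $\z$-lattice of rank at least $5$, and let $\bm y\in\mathbb QL$. Every sufficiently large rational number represented by $L_p+\bm y$ for all primes $p$ is represented by $L+\bm y$.
\end{thm}

A vector $\aaa$ is {\em complete} if every integer in $[0,S_k]$ is a subset sum of its entries. This is equivalent to $a_j\le S_{j-1}+1$ for all $j$ (see \cite{Br}), and it implies $a_j\le2^{j-1}$. A sum represents $1,\dots,m-1$ exactly when $\aaa$ has a complete initial segment of total at least $M+1$.

A complete vector {\em belongs to} a row of Table \ref{obs} if its entries not divisible by $q$ are exactly those shown; row 4 takes precedence over row 3. If $k\ge5$, it belongs to at most one row, because $a_4=q$ in rows 5--7 and $a_5=8$ in row 9. A pair $(u,v)$ is {\em admissible} unless $\aaa$ belongs to a row that excludes it.

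\begin{table}[ht]
\caption{Local obstructions for complete vectors}\label{obs}
\small
\begin{tabular}{|c|c|l|l|}\hline
Row&$q$&Entries not divisible by $q$&Excluded pairs $(u,v)$\\ \hline\hline
1&3&$1,1$&$u\equiv(v-1)^2+1\Mod3$\\
2&3&$1,2$&$3\mid v$ and $u\equiv1,2\Mod3$\\
3&3&$1,1,c$ with $c\equiv1\Mod3$&$3\mid v$ and $u\equiv2\Mod3$\\
4&9&$1,1,3,4$&those of row 3, and $(3,0)\Mod9$\\
5&5&$1,1,3$&$5\mid v$ and $u\equiv2,3\Mod5$\\
6&5&$1,2,2$&$5\mid v$ and $u\equiv1,4\Mod5$\\
7&7&$1,2,4$&$7\mid v$ and $u\equiv1,2,4\Mod7$\\ \hline
8&8&$1,2,2,3$&$u$ odd and $2u+v\equiv2\Mod8$\\
9&8&$1,2,3,6$&$u$ odd and $2u+v\equiv0\Mod8$\\
10&16&$1,2,4,4,5$&$u\equiv1\Mod4$, $2u+v\equiv2\Mod{16}$\\
11&16&$1,2,4,5,12$&$u\equiv1\Mod4$, $2u+v\equiv14\Mod{16}$\\ \hline
\end{tabular}
\end{table}

\begin{lem}\label{odd}
Let $p$ be an odd prime and let $\aaa$ be complete with $k\ge7$. Then $\aaa$ attains $(u,v)$ over $\z_p$ if and only if this pair is not excluded by a row with $p\mid q$.
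\end{lem}
\begin{proof}
Put $p^*=9$ if $p=3$ and $\aaa$ belongs to row 4, and $p^*=p$ otherwise. We first show that $K_p$ represents all of $p^*\z_p$.

The basis $\bm e_i-a_i\bm e_1$ $(i\ge2)$ of $K$ has Gram matrix $(a_i\delta_{ij}+a_ia_j)$, of determinant $S_k\prod a_i$. The basis vectors with $p\mid a_i$ can be split off one at a time. What remains is a unimodular diagonal matrix plus a matrix of rank one. Let $k_i$ be the number of entries of $\aaa$ of $p$-adic order $i$. It follows that the diagonal entries of $K_p$ have the orders
$$0\ \ (k_0-2\text{ times}),\qquad \operatorname{ord}_pS_k,\qquad \operatorname{ord}_pa_i\ \ (p\mid a_i).$$
Let $n_i$ of them have order $i$. The lattice $K_p$ represents all of $p\z_p$ if its unimodular component is isotropic. It also does so if $n_1\ge2$ and $n_0+n_1+n_2\ge4$, since then $n_1\ge3$ or $n_0+n_2\ge2$. So assume that the unimodular component is anisotropic. Then $n_0\le2$. Moreover, no non-empty proper subset of the unit entries has sum divisible by $p$, for its indicator vector would be isotropic and outside the radical of $K/pK$.

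If $p\ge5$, then $k_0+k_1\ge5$ and $n_0+n_1+n_2\ge5$. Thus $n_1\le1$ would force $k_0=4$, $k_1=1$ and $p^2\mid S_5$, so that $S_5=25$. Then $\aaa$ would begin with $(1,2,3)$ or $(1,2,4)$, which is impossible as $2+3=1+4=5$.

If $p=3$, then there are two unit entries, or there are three, all congruent to $1$. In both cases $a_6\le24$, so $n_0+n_1+n_2\ge4$. As $k_0+k_1\ge4$, we have $n_1\le1$ only if $k_0=3$, $k_1=1$ and $S_4=9$. This is row 4. There $n_0=1$ and $n_2\ge2$, so $K_3$ represents all of $9\z_3$.

Next, every solution $\xx$ modulo $p^*$ yields one over $\z_p$. Indeed, adjust $x_1$ so that $\psi(\xx)=v$. In an orthogonal basis, \eqref{move} reads $\sum(d_jz_j^2+2l_jz_j)$. If $d_j\nmid l_j$, the $j$-th term takes all values in $l_j\z_p\supset d_j\z_p$. If $d_j\mid l_j$, it takes the values $d_jt^2-l_j^2/d_j$, and these include all of $p^*\z_p$ unless $p^*\mid l_j^2/d_j$. Hence we may assume that \eqref{move} takes all values in $c+\frac12Q(K_p)$ for some $c\in p^*\z_p$, and this set contains $p^*\z_p$.

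It remains to solve the system modulo $p^*$. If $n_0\ge2$, then \eqref{move} takes every value modulo $p$. Otherwise $k_0=2$, or $k_0=3$ and $p\mid S_k$, and this gives rows 1--7. Row 1 is checked directly. In the other rows $p^*\mid S_k$, so adding $t\bm1$ to $\xx$ changes $(u,v)$ into $(u+tv,v)$. Thus every pair with $p\nmid v$ occurs. For $p\mid v$, note that $\phi$ is a quadratic form of rank $n_0\le1$ on $K/pK$. It vanishes in row 2. In rows 3, 5, 6, 7, its square class is given by the inputs $(0,1,2)$, $(2,0,1)$, $(1,2,0)$, $(3,0,1)$, for which $u\equiv1,1,2,3$.

Finally, $(1,1,3,4)$ attains $(0,3),(0,6),(1,3),(1,6)$, which settles $v\equiv\pm3\Mod9$ in row 4. For $9\mid v$, the inputs $(0,0,0,0)$, $(2,0,1,1)$, $(3,2,0,1)$, $(3,0,2,0)$, $(4,2,1,0)$ give $u=0,1,4,6,7$. If $9\mid v$ and $3\mid u$, then $x_1\equiv x_2\equiv x_4\Mod3$. After adding a multiple of $\bm1$ we get $2u\equiv3x_3^2\Mod9$, so $u\not\equiv3\Mod9$.
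\end{proof}

\begin{lem}\label{two}
There is an absolute constant $r_0\ge7$ such that a complete vector with $k\ge r_0$ attains $(u,v)$ over $\z_2$ if and only if this pair is not excluded by one of rows {\rm8--11}.
\end{lem}
\begin{proof}
We show by induction on $e\ge0$ that, if $k\ge3e+6$, every pair in $\z_2^2$ not excluded by these rows is attained modulo $2^e$. For a given $v$, the excluded $u$ are odd and lie in one class modulo $4$; in rows 10 and 11 they lie in one class modulo $8$. By Hensel's lemma, $\alpha t+\beta t^2$ takes all values in $2\alpha\z_2$ if $\alpha\mid\beta$, and all values in $\alpha\z_2$ if $2\alpha\mid\beta$.

\case1 Some set of entries, containing some but not all of the odd entries, has sum congruent to $2u+v$ modulo $4$.

Start from its indicator vector $\xx$, and change $x_1$ by an even number so that $\psi(\xx)=v$. Then $\phi(\xx)\equiv u\Mod2$, and $x_j-x_1$ is odd for some odd $a_j$. For $\bm z=t(\bm e_j-a_j\bm e_1)$, the polynomial \eqref{move} has an odd linear coefficient, so it takes every even value.

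\smallskip
If there are at least three odd entries, Case 1 covers all pairs, unless there are at most four of them, all congruent to $1$ modulo $4$, and the other entries are divisible by $4$. So we may assume, with $g=2$ or $g=4$, that $\aaa$ consists of $g-1$ ones, at most one further entry $c\equiv1\Mod g$, and multiples of $g$. By completeness, some entry $a_l$ equals $g$. Divide the multiples of $g$ by $g$, and adjoin $d=(g-1+c)/g$ if $c$ is present. The resulting vector $\bm b$ is complete, of length at least $k-3$.

The $g-1$ ones attain every pair modulo $g$. For $g=2$, use the inputs $0,1,2,3$. For $g=4$, add multiples of $(1,1,1)$ to $(0,0,0)$, $(1,1,2)$, $(0,2,2)$, $(0,1,3)$.

\case2 There is no entry $c$.

Solve modulo $g$ with the ones. It remains to attain a pair $(u',v')$ by $\bm b$. Adding $2g$ to $x_1$ changes the parity of $u'$, so we may take $u'$ even and apply induction.

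\smallskip
From now on $c$ is present. Let $\sigma$ be the contribution of the odd entries to $\psi(\xx)$. Adding $y$ to their inputs and subtracting $dy$ from $x_l$ preserves $\psi$ and increases $\phi$ by
\begin{equation}\label{poly}
(\sigma-gdx_l)y+g\binom{d+1}2y^2 .
\end{equation}

\case3 $g=4$.

Solve modulo $4$ with the three ones, and choose $x_l$ so that $\psi=v$. If $4\nmid v$, then \eqref{poly} takes all values in $4\z_2$, and we are done. If $4\mid v$, we may assume by Case 1 that $u$ is even. The ones attain $(0,0),(4,0),(2,4),(6,4)$, at $(0,0,0)$, $(2,-2,0)$, $(0,2,2)$, $(4,0,0)$. So we may take $\sigma\in\{0,4\}$, and we are free to change $\phi$ by $4$. If $\sigma=4$ and $d$ is even, then \eqref{poly} takes all values in $8\z_2$, which suffices. Otherwise $\tau=\sigma/(4d)\in\z_2$. After adding $Y-\tau$ to their inputs, the odd entries contribute $(4d\binom Y2+\text{const},\,4dY)$. It remains to attain a pair $(u',v')$ by $\bm b$, and again we may take $u'$ even.

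\case4 $g=2$.

By Case 1 we may assume that $v$ is even. With the inputs $Y-ct$ and $Y+t$, the entries $1$ and $c$ contribute $(2d\binom Y2+cdt^2,\,2dY)$. So it suffices that $\bm b$ attains
\begin{equation}\label{half}
\bigl(\tfrac12(u-cdt^2),\tfrac12v\bigr)
\end{equation}
for some $t$. If $u$ is even and $8\nmid d$, take $t=0$ and a second value for which $cdt^2$ has order $1$ or $2$. One of the two pairs is not excluded. If $u$ and $d$ are odd, take $t=1,3$. Both pairs are excluded only if $\bm b$ belongs to row 8 or 9. Then $d=3$ and $c=5$, and $(u,v)$ is excluded by row 10 or 11.

There remain the case $u$ odd, $d$ even, where we put $x_1=2$, and the case $u$ even, $8\mid d$, where we put $x_1=4$. Give $c$ the input $0$. Then \eqref{poly} takes all values in $4\z_2$, so we only need $\psi=v$ and $Q\equiv2u+v\Mod8$. As in Case 1, changing $x_l$ by an even number achieves this if $2u+v-x_1^2$ is congruent modulo $8$ to a subset sum of the even entries. This can fail only if all even entries are divisible by $8$, except $a_l=2$ and at most one other, which is congruent to $2$ modulo $4$. By completeness, $\aaa$ then belongs to row 8 or 9. So $d=2$, $u$ is odd, and the failing pairs are the excluded ones. This completes the induction.

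\smallskip
For the first six entries, the map $(\phi,\psi):\z_2^6\to\z_2^2$ is a submersion away from the multiples of $\bm1$. Its value at $t\bm1$ is also its value at $t\bm1+\bm z$, for a non-zero isotropic vector $\bm z$ of the corresponding lattice $K_2$ of rank $5$. So its image is open and compact, hence a union of classes modulo some $2^e$. There are finitely many choices of these six entries. Thus one $e\ge1$ serves for all, and $r_0=3e+6$ has the required property.

Conversely, suppose that $(u,v)$ is attained with $u$ odd and $v$ even. In rows 8 and 9, the inputs of $1$ and $3$ differ by $2$ modulo $4$, so they contribute $4$ to $Q$ modulo $8$. Hence the pair is not excluded. In rows 10 and 11, the inputs of $1$ and $5$ are $Y-5t$ and $Y+t$ with $t$ odd. So $\bm b$ attains \eqref{half}, and the claim follows from rows 8 and 9.
\end{proof}

The excluded pairs were ruled out by congruences alone, so they are not attained whatever the length of $\aaa$.

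\section{Lemmas}\label{lemmas}

We begin with a version of Cauchy's lemma for complete vectors.

\begin{lem}\label{cauchy}
Let $\bm h$ be complete, of length at least $r_0$ and total $s$. Fix positive $\kappa,\kappa'$ with $2s^2/(s+1)<\kappa^2<\kappa'^2<2s$. If $(u,v)$ is admissible, $u$ is sufficiently large in terms of these data, and $\kappa\sqrt u\le v\le\kappa'\sqrt u$, then $\bm h$ attains $(u,v)$ over $\nn$.
\end{lem}
\begin{proof}
Put $D=2u+v-v^2/s$. Then $D\to\infty$ as $u\to\infty$, and $D\le(v/s)^2$ for large $u$. The vectors $\xx-\frac vs\bm1$ with $\xx$ integral and $\psi(\xx)=v$ form a coset of $K$, which depends only on $v$ modulo $s$. The equation $\phi(\xx)=u$ is equivalent to $\sum h_i(x_i-v/s)^2=D$. It has a solution by Lemmas \ref{odd} and \ref{two} and Theorem \ref{tart}. The bound on $D$ gives $x_i\ge0$.
\end{proof}

For $T>0$ and $v\ge0$, put $\mu_T(v)=\int_0^v\lfloor t/T\rfloor\,dt$. If a vector has total $T$ and all its inputs lie in $\{i,i+1\}$ for some $i\in\nn$, then $\phi=\mu_T(\psi)$. We call such inputs {\em balanced}. Note that $\mu_T(v)\le v$ for $v\le3T$, and $\mu_T(v)\le\frac32v$ for $v\le4T$.

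\begin{lem}\label{tail}
Let $\bm h,s,\kappa$ be as above, and let $\mathcal G\subset\z^2$ be a union of classes modulo $q$ consisting of admissible pairs. There is a constant $u_0$ with the following property. If a complete vector of total $T>s$ consists of $\bm h$ followed by multiples of $q$, then it attains over $\nn$ every $(u,v)\in\mathcal G$ such that
$$u\ge\mu_{T-s}(v)+u_0\qquad\text{and}\qquad v\ge\kappa\sqrt u .$$
\end{lem}
\begin{proof}
With balanced inputs, the entries after $\bm h$ attain the pairs $(\mu_{T-s}(y),y)$, where $y$ runs through an unbounded set that contains $0$ and has gaps at most $s+1$. Put $u_y=u-\mu_{T-s}(y)$, so that $u_y\ge u_0$ for $y\le v$. Take the largest such $y\le v$ with $v-y\ge\kappa\sqrt{u_y}$. If $u_0$ is large, the next value of $y$ is still at most $v$, and hence
$$v-y<\kappa\sqrt{u_y}+s+1\le\kappa'\sqrt{u_y}.$$
Since $(u_y,v-y)\equiv(u,v)\Mod q$, Lemma \ref{cauchy} applies to this pair.
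\end{proof}

The next three lemmas are used for Theorem \ref{crit}. The first is standard (cf.\ \cite{B}).

\begin{lem}\label{truant}
The truant $t$ of any sum of $m$-gonal numbers is critical for $m$.
\end{lem}
\begin{proof}
Adjoin the coefficients $t+1,\dots,2t+1$ and $m$ more copies of $t+1$. The new sum still misses $t$. It represents every larger integer by the polygonal number theorem.
\end{proof}

\begin{lem}\label{binary}
There are integers $g_1,\dots,g_{39}\in[157,275]$ with the following property. For $q=119$ and for every $q\ge276$, there is a complete vector $\bm b_q$, of total between $q-1$ and $q+117$, that attains over $\nn$ no pair $(u,v)$ with $1\le u\le39$ and $v\equiv g_u\Mod q$.
\end{lem}
\begin{proof}
If $(1,2,\dots,2^r)$ attains $(u,v)$ with first input $x$, then $(1,2,\dots,2^{r-1})$ attains
\begin{equation}\label{child}
(u',v')=\Bigl(\tfrac12\bigl(u-\tbinom x2\bigr),\tfrac12(v-x)\Bigr).
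\end{equation}
Let $F(0)=\emptyset$. For $u\ge1$, let $F(u)$ be the set of $v\in\z$ such that $v'\in F(u')$ for every $x\in\nn$ that makes \eqref{child} integral with $u'\ge0$. By induction, no pair $(u,v)$ with $v\in F(u)$ is attained. The recursion gives Table \ref{holes}. One more step gives the following elements $f\in F(u)$:
$$\setlength\arraycolsep{3pt}
\begin{array}{c|ccccccccccccccccccc}
u&20&21&22&23&24&25&26&27&28&29&30&31&32&33&34&35&37&38&39\\ \hline
f&1&6&2&0&7&8&8&8&5&8&10&7&41&44&0&43&3&43&44
\end{array}$$

\begin{table}[ht]
\caption{The sets $F(u)$, modulo the least power of $2$ exceeding $u$}\label{holes}
\small
\begin{tabular}{|c|l||c|l||c|l|}\hline
1&1&8&9,10,11,13,14,15&15&5\\
2&2,3&9&0,3,10,11,12,14&16&20,21,22,29,30\\
3&0&10&0,2,10&17&0,1,5,7,17,20,21,23,24,28\\
4&4,5,6,7&11&1,2,4,11,12,13,14,15&18&1,6,22,29\\
5&0,1,5,6&12&3&19&1,2,21,23,25,26,29,31\\
6&1&13&3,4,5,13,15&&\\
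7&1,2,7&14&2,3,14&&\\ \hline
\end{tabular}
\end{table}

For $1\le u\le39$, let $V(u)$ be the set of $v$ such that $(1,2,4,8,16,32)$ attains $(u,v)$. By \eqref{size}, $V(u)\subset[2,102]$. We claim that $V(u)$ avoids $\{f,f+64\}+119\z$ for some $f$. If $u\ne36$, any $f\in F(u)\cap[0,56]$ will do.

For $u=36$ we take $f=-42$, and must exclude $v=77$ and $v=22$. Under \eqref{child}, the pair $(36,77)$ leads to $(18,38)$, $(13,36)$ or $(0,34)$. The first two are ruled out by Table \ref{holes}, and the third by $34>31$. The pair $(36,22)$ leads to $(4,7)$, which the table rules out, or to $(18,11)$ or $(15,9)$. These lead to $(4,3)$, $(6,3)$ or $(9,5)$, and the last leads to $(3,1)$. The pairs $(4,3)$, $(6,3)$, $(3,1)$ contradict \eqref{size}.

Choose $g_u\in[157,275]$ congruent to $f+64$ modulo $119$. Let $\bm b_q$ consist of $1,2,4,\dots,64$ and the least number of copies of $119$ that makes the total at least $q-1$. It attains no pair $(u,v)$ with $v\equiv g_u\Mod{119}$. If $q\ge276$, then $0\le v\le q+156$ by \eqref{size}, so $v\equiv g_u\Mod q$ would force $v=g_u$.
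\end{proof}

\begin{lem}\label{design}
Let $0<z_1<\dots<z_h<\lambda<\lambda'$ be real numbers, where $h\ge0$. Every sufficiently small $\delta>0$ has the following property. Let $q,M\in\n$ and $n_1,\dots,n_h\in\z$ satisfy $q\le\delta M$ and $|n_j-z_jM|\le\delta M$. Then there is a vector $\bm c$, with entries at least $q$, whose set $X$ of subset sums satisfies:
\begin{newenum}
\item $\lambda M<\max X<\lambda'M$, and consecutive elements of $X$ differ by at most $q$;
\item if $y\in X$ and $|y-n_j|\le3q$, then $y\equiv n_j\Mod q$;
\item if $y\in X$ and $y\le\delta M$, then $q\mid y$.
\end{newenum}
\end{lem}
\begin{proof}
Let $O_i$ be the open set of real $\tau$ such that the fractional part of $\tau z_j$ lies in $(0,\frac12)$ for $j<i$, and in $(\frac12,1)$ for $j=i$. It contains the numbers slightly above $1/(2z_i)$. By the uniform recurrence of linear flows on a torus, $O_i$ meets every sufficiently long interval. Using nested intervals, we therefore find positive integers $l_1<\dots<l_h$ and $\xi\in(1/\lambda',1/\lambda)$ such that $2^{l_i-1}\xi\in O_i$ for all $i$, and all $\xi z_j$ are irrational.

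Put $L=l_h$ (or $L=0$ if $h=0$) and $\theta_l=2^{-l}/\xi$. Let $\epsilon_{jl}$ be the $l$-th binary digit of $\xi z_j\in(0,1)$. The matrix $(\epsilon_{jl_i})$ is unitriangular, so there are integers $\rho_1,\dots,\rho_L$ with $\sum_{l\le L}\epsilon_{jl}\rho_l=n_j$ for all $j$.

Start with $\lfloor\theta_LM/q\rfloor$ copies of $q$. For $l=L,\dots,1$ in turn, adjoin the integer $c_l\equiv\rho_l\Mod q$ in $(S-q,S]$, where $S$ is the current total. The gaps between subset sums remain at most $q$. Moreover, $c_l=\theta_lM+O(q)$ and $\max X=M/\xi+O(q)$, with constants depending only on $L$. This gives (1) and (3) for small $\delta$.

An element $y=\sum\epsilon_lc_l+iq$ of $X$ lies within $O(q)$ of the interval $M\sum\epsilon_l\theta_l+[0,\theta_LM]$. These $2^L$ intervals tile $[0,M/\xi]$, and $z_jM$ is interior to the one with $\epsilon_l=\epsilon_{jl}$. So, for small $\delta$, the inequality $|y-n_j|\le3q$ forces $\epsilon_l=\epsilon_{jl}$ for all $l$. This gives (2).
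\end{proof}

The last lemma is a known property of Ramanujan's ternary form (cf.\ \cite{O}). We include a short proof.

\begin{lem}\label{ram}
Every positive integer $n\equiv5\Mod6$ is of the form $X^2+10Y^2+4Z^2$.
\end{lem}
\begin{proof}
The form $x^2+y^2+5z^2$ represents every positive integer not of the form $4^i(8j+3)$ (see \cite{D}). So it represents $2n$. It suffices to make $z$ even, since then $n=(\frac{x+y}2)^2+(\frac{x-y}2)^2+10(\frac z2)^2$, and one of the first two squares is even.

Suppose that $z$ is odd; say $x$ is odd and $y$ is even. If $3$ divides $x$ and $z$, write $x+z\sqrt{-5}=3^i\alpha$ with $3\nmid\alpha$, and replace it by $(2\pm\sqrt{-5})^i\alpha$. The numbers $2\pm\sqrt{-5}$ generate the squares of the two primes above $3$. So for one sign the product is not divisible by $3$, and its coordinates are still odd. As $2n\equiv1\Mod3$, we now have $y\equiv\pm z\Mod3$, and we may assume $y\equiv z$. Replacing $(y,z)$ by $(\frac{2y-5z}3,\frac{y+2z}3)$ preserves $y^2+5z^2$ and makes $z$ even.
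\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

The vectors $\bm h$ used below are complete and of bounded length. There are finitely many of them, so all implied constants are absolute.

\begin{proof}[Proof of Theorem \ref{main}{\rm(1)}]
For large $m$, the vector $\bm h=(a_1,\dots,a_{r_0})$ exists and is complete. Let $q$ be the modulus of its row, or $q=1$ if it has none. Given $N$, let $v_0$ be a multiple of $q$ nearest to $\frac12(\kappa+\kappa')\sqrt{N/M}$, and write $N-v_0=Mu+b$ with $0\le b<M$. For $0\le j\le5$, the hypothesis gives
$$jM+b=M\phi_j+\psi_j+y_j,$$
where $\bm h$ attains $(\phi_j,\psi_j)$ over $\nn$ and the other terms of the sum represent $y_j$. Here $\phi_j\le j$ and $\psi_j\le s+5$. It suffices to show that $\bm h$ attains one of the pairs
$$\pi_j=(u-j+\phi_j,\ v_0+\psi_j).$$
If $N/M$ exceeds a suitable constant, they all satisfy the inequalities of Lemma \ref{cauchy}. So we need only one admissible $\pi_j$.

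Suppose that $\pi_0=(u,v_0+\psi_0)$ is excluded. In the first coordinate, the excluded set has period $q$ in rows 1--7 and period $q/2$ in rows 8--11. By Table \ref{obs}, $u$ is congruent modulo this period to some $j\in[0,5]$, unless we are in row 4 and $u\equiv8\Mod9$. In the former case, $\pi_j$ is admissible because $(\phi_j,\psi_j)$ is. In the latter case, $\pi_2\equiv(\phi_2,\psi_2)\Mod3$, and the first coordinate of $\pi_2$ is $6$, $7$ or $8$ modulo $9$. So $\pi_2$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(2)}]
Here $9\mid M$. Put
$$e=9\lfloor\varepsilon M/63\rfloor,\qquad c=M-4e+3,\qquad d=3M-4e,$$
and let $\aaa=(1,1,3,4,9,\dots,9,c,d)$, where the nines add up to $M+2e$. The vector $(1,1,3,4)$ attains $(1,v)$ for $v=2,3,5,6,7,9,10$, and $(2,v)$ for $v=4,7,8,11$. So, without using $d$, the sum represents all integers $n$ in
$$\begin{array}{ll}
[0,\,2M-2e],&\\
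{}[M+10,\,2M+2e]&\text{with } n\not\equiv4,8\Mod9,\\
{}[2M-4e+13,\,3M-2e]&\text{with } n\not\equiv2,7\Mod9,\\
{}[2M+11,\,3M+2e]&\text{with } n\equiv2,4,7,8\Mod9.
\end{array}$$
These sets cover $[0,3M-2e]$. Using $d$, we reach $6M-6e\ge(6-\varepsilon)m$.

Let $u\equiv5\Mod9$ be maximal with $u<e-12$, and put $N=Mu+M-e$. Then $N>\varepsilon m^2/8$. In a representation of $N$, the inputs of $c$ and $d$ are at most $1$. The other entries attain a pair $(u',v')$ with $0\le v'<M+3e-3$, by \eqref{size}. The four choices of these two inputs force
$$(u',v')=(u,M-e),\quad(u,3e-3),\quad(u-2,3e),\quad(u-3,7e-3).$$
All four are excluded by row 4. Hence $N$ is not represented.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(3)}]
We first give the example. Take $\aaa=(1,2,3,\dots,3)$ if $3\mid M$ and $\aaa=(1,1,3,\dots,3)$ otherwise, with total in $[M+1,M+3]$. Choose $v\in(2\sqrt M-3,2\sqrt M]$ congruent modulo $3$ to $0$ in the first case, and to $M+1$ in the second. Put $u=3M+3v-21$. A representation of $Mu+v$ has $(\phi,\psi)=(u-i,v+iM)$ for some $i\in\z$. The cases $i\le0$ and $i\ge3$ contradict \eqref{size}, while $i=1,2$ are excluded by rows 1 and 2. So the integer $Mu+v=3m^2+6m^{3/2}+O(m)$ is missed.

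For the upper bound, we may assume that $\aaa$ is complete and $S_{k-1}\le M<S_k$. Define $r_{i+1}=r_i+10\cdot2^{r_i}$. If $(a_1,\dots,a_{r_2})$ belongs to no row, put $r=r_2$ and $q=1$. Otherwise let $q$ be the modulus of its row, except that we take $q=3$ in row 4. At most one of $a_6,\dots,a_{r_2}$ is not divisible by $q$. So there is an $r\in\{r_0,r_1\}$ such that the $10\cdot2^r$ entries following $a_r$ are divisible by $q$.

Let $\bm h=(a_1,\dots,a_r)$, of total $s$. If $q>1$, then $\bm h$ belongs to a row with the same $q$, under the same convention. Call a pair {\em good} if it is admissible for $\bm h$, except that in row 4 we discard all pairs congruent to $(0,0)$ modulo $3$. The other pairs are {\em bad}. Goodness depends only on the class modulo $q$, and Table \ref{obs} shows:
\begin{enumerate}[label={\rm(G\arabic*)}]
\item among any three consecutive values of $u$, there is one for which all $(u,v)$ are good;
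\item for each $u$, at most one class of $v$ modulo $q$ is bad, unless $\bm h$ belongs to row 1 and $u\equiv2\Mod3$.
\end{enumerate}
Let $c=a_j$ be the first entry after $\bm h$ not divisible by $q$, and put $T=S_{j-1}$. Then $c\le T+1\le M+1$. If there is no such entry, put $j=k+1$ and $T=S_k$. In both cases $T-s\ge10s$ for large $m$.

Let $U=N/M\ge3M+C'\sqrt M$, where $C'$ is a large constant. Put $\ell=\lceil\kappa\sqrt U\rceil$ and $n=N-\ell$. A {\em configuration} consists of non-negative inputs for $a_j,\dots,a_k$, attaining a pair $(\phi_1,\psi_1)$, and an integer $w\ge0$ with $w+\psi_1\equiv n\Mod M$. Its {\em cost} is $\phi_1+\mu_T(w)$, and its pair is
$$(u,v)=\Bigl(\frac{n-w-\psi_1}M-\phi_1,\ \ell+w\Bigr).$$
If $(a_1,\dots,a_{j-1})$ attains this pair over $\nn$, then $N$ is represented. We claim that there is a configuration with a good pair such that
\begin{equation}\label{claim}
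w\le4T+3,\qquad\psi_1=O(M),\qquad\text{cost}\le\min(3M,\,2M+6T)+O(1).
\end{equation}

Assume this for the moment. We have $U-\phi_1-O(\sqrt U)\le u\le U$, and
$$\mu_{T-s}(v)\le\mu_{T-s}(w)+\int_w^{w+\ell}\frac{t\,dt}{T-s}\le\mu_T(w)+\frac{sU}{T-s}+O(\sqrt U).$$
Therefore
$$u-\mu_{T-s}(v)\ge U-\frac{sU}{T-s}-\min(3M,\,2M+6T)-O(\sqrt U).$$
If $T\le M/12$, the right side is at least $\frac9{10}U-\frac52M-O(\sqrt U)$. Otherwise it is at least $U-3M-O(U/M+\sqrt U)$. Both bounds exceed $u_0$ when $C'$ and $m$ are large. Since $v\ge\ell\ge\kappa\sqrt u$, Lemma \ref{tail} shows that $N$ is represented.

To prove the claim, note that every class modulo $M$ contains a subset sum of $\aaa$. Hence, for any index $i$ and any $z_0\in\nn$, there are a subset sum $y$ of $a_{i+1},\dots,a_k$ and an integer $z$ with
\begin{equation}\label{choice}
y+z\equiv n\Mod M,\qquad z_0\le z\le z_0+S_i .
\end{equation}
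The entries used in $y$ receive the input $1$, at no cost.

\case1 There is no entry $c$.

There are three values $w\in[0,3M)$, and one gives a good pair by (G1). Its cost is at most $w$, since $T>M$.

\case2 The entry $c$ exists, and $\bm h$ does not belong to row 1.

Apply \eqref{choice} with $i=j$ and $z_0=c$. By (G2), one of $(x_j,w)=(0,z)$ and $(1,z-c)$ gives a good pair. As $z\le3T+2$, the cost is at most $3T+O(1)$.

\case3 The entry $c$ exists, $\bm h$ belongs to row 1, and $T\ge M/2$.

Give the entries after $c$ the input $0$. For each $x_j\in\{0,1\}$ there are two values $w\in[0,2M)$, each of cost at most $3M$. As $c\le M+1$, either these four configurations yield three consecutive values of $u$, or they yield two consecutive values twice each. In the first event use (G1). In the second, choose $u\not\equiv2\Mod3$ and use (G2), the two values of $v$ differing by $c$.

\smallskip
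From now on $\bm h$ belongs to row 1 and $T<M/2$. Let $y$ be a subset sum of entries after $c$, and let $y+z\equiv n\Mod M$. Put $u^*=(n-y-z)/M$ and $v^*=\ell+z$. Split $z$ into $w$, $cx_j$, and a contribution of further entries divisible by $3$. The resulting pair is congruent to $(u^*-c\binom{x_j}2,v^*-cx_j)$ modulo $3$. So it is bad exactly when
\begin{equation}\label{bad}
u^*-(v^*-1)^2-1-cv^*x_j+(c-1)x_j^2\equiv0\Mod3 .
\end{equation}

\case4 $c\equiv2\Mod3$.

Apply \eqref{choice} with $i=j$ and $z_0=2c$. Some $x_j\in\{0,1,2\}$ violates \eqref{bad}; put $w=z-cx_j$. As $z\le4T+3$, the cost is at most $\frac32z+O(1)\le6T+O(1)$.

\case5 $c\equiv1\Mod3$.

Now \eqref{bad} holds for two consecutive values of $x_j$ only if $(u^*,v^*)\equiv(2,0)\Mod3$. Let $a_{j'}$ be the next entry not divisible by $3$, and put $T'=S_{j'-1}$; if there is none, take $j'=k+1$. If $T'\ge2M/3$, take $y=0$ and choose $z\in[c,c+2M)$ with $u^*\not\equiv2\Mod3$. If $T'<2M/3$, apply \eqref{choice} with $i=j'$ and $z_0=c+a_{j'}$, and move $a_{j'}$ from $z$ to $y$ if $3\mid v^*$. In both cases
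$$(u^*,v^*)\not\equiv(2,0)\Mod3\qquad\text{and}\qquad0\le z-c\le\min(2M,3T')+2 .$$
Write $z-c=\sum_{i<j'}a_ix_i$ with balanced inputs, and put $w=\sum_{i<j}a_ix_i\le3T+2$. Then either increase $x_j$ by $1$, or increase $w$ by $c$. One of these two configurations has a good pair, and each has cost at most
$$\mu_{T'}\bigl(\min(2M,3T')\bigr)+3c+O(1)\le2M+3T+O(1).$$
The first term equals $3T'$ if $T'\le2M/3$, equals $4M-3T'$ if $2M/3\le T'\le M$, and is at most $M$ if $T'\ge M$. As $2c\le\min(T',M)+2$, the cost is also at most $3M+O(1)$. This proves \eqref{claim}.
\end{proof}

\section{Critical integers for sums of $m$-gonal numbers}\label{seccrit}

\begin{proof}[Proof of Theorem \ref{crit}]
By Lemma \ref{truant}, it suffices to find a sum with truant $t$. For $t=1$ take $\aaa=(2)$, and for $2\le t\le m-1$ take $t-1$ ones.

Now let $t=AM+b$. By the compactness of $[0,1]$, we may fix $A$ and $\beta\in[0,1]$ and assume that $|b/M-\beta|<\delta/2$, where $\delta\le1/20$ is small in terms of $A$ and $\beta$.

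If $\beta>0$, put $q=119$ and $I=\{1,\dots,A\}$. If $\beta=0$, put $q=b-g_A\ge276$ and $I=\{1,\dots,A-1\}$. Apply Lemma \ref{design} to the real numbers $A-u+\beta$ and the integers
$$n_u=t-uM-g_u\qquad(u\in I),$$
with $\lambda=A+\beta-\frac13$ and $\lambda'=A+\beta-\frac14$. For large $M$ we obtain a vector $\bm c$. Let $\aaa$ be the union of $\bm c$ and the vector $\bm b_q$ of Lemma \ref{binary}. It is complete, and its total lies strictly between $t/2$ and $t-q$.

We show that $P_{m,\aaa}$ misses both $t$ and $t-q$. Suppose that one of them, say $N$, is represented. Since $qm>t$, the inputs of $\bm c$ are at most $1$. Thus $N=Mu+v+y$, where $y\in X$ and $\bm b_q$ attains $(u,v)$. We have $u\ge1$ because $N$ exceeds the total, and $u\le A$ because $v\ge2$. Hence $v\le q+156$. If $u\in I$, then $|y-n_u|\le3q$, so $y\equiv n_u\Mod q$. Otherwise $\beta=0$ and $u=A$, so $y\le b\le\delta M$ and $q\mid y$. In both cases $v\equiv g_u\Mod q$, contrary to Lemma \ref{binary}.

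So the truant $t_0$ of $P_{m,\aaa}$ satisfies $t/2<t_0\le t-q$. Adjoin the coefficient $t-t_0$. If $t_0\le N<t$, then $0\le N-(t-t_0)<t_0$, so $N$ is now represented. In a representation of $t$, the new input would be $0$ or $1$, because $(t-t_0)m>t$. Both are impossible, since $P_{m,\aaa}$ misses $t$ and $t_0$. The new sum therefore has truant $t$.
\end{proof}

\section{Exceptional sets of sums of pentagonal numbers}\label{secpent}

We use the following facts from \cite[Theorem 1.2, Remark 1.3, Section 5, Tables 1--3]{JK}.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item The sum $P_{5,(1,2,4,5)}$ represents every multiple of $3$, and its only exception up to $10^7$ is $13$.
\item Suppose that $P_{5,\aaa}$ represents $1,2,3,4,6,7,8,9$ and is not universal. Then $k\ge4$. Either $(a_1,\dots,a_4)=(1,2,4,5)$, or the exceptional set of $P_{5,(a_1,\dots,a_4)}$ is $\{t\}$ with $t\in\mathcal C$, or it is one of
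$$\{14,18\},\ \{23,33\},\ \{31,63\},\ \{34,99\},\ \{11,18,81\}.$$
These five sets come from $(1,1,3,7)$, $(1,2,2,5)$, $(1,2,3,8)$, $(1,2,3,3)$, $(1,1,3,4)$, respectively.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{pent}]
By (a), the first assertion needs proof only for $N>10^7$ with $3\nmid N$. Put $b_0=2+2\sqrt{2N+1}$. Choose an integer $b\in[b_0-12,b_0)$ with $b\equiv2\Mod4$ and $b\equiv N\Mod3$, and let
$$n=2N+1-(b/2-1)^2=\tfrac14(b_0-b)(b_0+b-4).$$
Then $0<n\le6b+24$. Also $n$ is odd and $n\equiv-N^2\equiv2\Mod3$. By Lemma \ref{ram}, $n=X^2+10Y^2+4Z^2$, where $X$ is odd. Exactly one of $X,Y,Z$ is divisible by $3$, so their signs can be chosen to satisfy
$$Y\equiv b-X,\qquad Z\equiv b+X\Mod3 .$$
Then
$$x_4=\frac{b/2+X-2Y}6,\quad x_1=x_4+2Y,\quad x_3=\frac{b/2-X-2Z}6,\quad x_2=x_3+Z$$
are integers. For $\aaa=(1,2,4,5)$ they satisfy $\psi(\xx)=b$ and $12Q(\xx)=b^2+4n=8N+4b$. Hence $P_{5,\aaa}(\xx)=\frac12(3Q(\xx)-b)=N$. Finally, $b>8000$ gives
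$$\sum a_i(x_i-b/12)^2=n/3\le(b/12)^2,$$
so all $x_i$ are non-negative.

It now follows from (b) that any non-empty exceptional set in the theorem is contained in one of the twenty listed sets. The only non-empty subsets of these that are not listed are $\{81\}$, $\{11,81\}$, $\{18,81\}$ and $\{99\}$. If $81$ is missed, then each $a_i$ with $i\ge5$ either exceeds $81$ or satisfies $81-a_i\in\{11,18\}$. Thus $a_i\ge63$, and $11$ and $18$ are missed too. In the same way, $34$ is missed whenever $99$ is.

Each singleton occurs because the elements of $\mathcal C$ are critical. The set $\{11,18\}$ occurs for $(1,1,3,4,19)$, and the other five sets occur by (b).
\end{proof}

\end{document}
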